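\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\alp}{\alpha^*}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\fin}{\nolinebreak\hspace{\stretch{1}}$\lhd$}

\title{A four-point inequality shows that $\Z\wr\Z$ has Hilbert
compression exponent $\frac23$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The Hilbert compression exponent of a finitely generated
group measures how well a Lipschitz map into Hilbert space can keep
distant points apart. Austin, Naor and Peres proved that for the
wreath product $\Z\wr\Z$ this exponent is $\frac23$. Their upper
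bound combines amenability, Markov type and an estimate on the speed
of the random walk on $\Z\wr\Z$. We give a short proof that needs
none of these. It is an induction on the position of the lamplighter,
and it uses only the triangle inequality and the inequality between
the diagonals and the sides of a quadrilateral in Hilbert space.
\end{abstract}

\section{Introduction}

Consider a group $G$ with a finite symmetric generating set $S$ and
the left-invariant word metric $d$. The {\bf compression function} of
a $1$-Lipschitz map $f:G\to L_2$ is
$$
\rho_f(t):=\inf\big\{\|f(x)-f(y)\|:\ d(x,y)\ge t\big\}.
$$
Following Guentner and Kaminker~\cite{GK04}, the {\bf Hilbert
compression exponent} $\alp(G)$ is the supremum of those $\alpha\ge0$
for which some such $f$ and some $c>0$ satisfy
$\rho_f(t)\ge ct^\alpha$ for all $t\ge1$. Changing $S$ does not
affect it.

An element of $\Z\wr\Z$ is a pair $(u,k)$, where $u:\Z\to\Z$ is a
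finitely supported configuration of lamps and $k\in\Z$ is the
position of the lamplighter. The product is
$(u,k)(v,l)=(u+v(\cdot-k),k+l)$, and we use the generators
$(0,\pm1)$ and $(\pm\delta_0,0)$. Thus a step in the Cayley graph
changes either $k$ or $u(k)$ by $\pm1$. In particular,
\begin{equation}\label{eq:l1}
d\big((u,k),(v,l)\big)\ge\|u-v\|_1 .
\end{equation}

Arzhantseva, Guba and Sapir~\cite{AGS06} proved that
$\frac12\le\alp(\Z\wr\Z)\le\frac34$. Naor and Peres~\cite{NP08}
raised the lower bound to $\frac23$ (see also Tessera~\cite{Tes11}),
and Austin, Naor and Peres~\cite{ANP09} proved the matching upper
bound. They applied Ball's Markov type inequality~\cite{Bal92} on
neighborhoods of F\o lner sets, and then invoked Revelle's
estimate~\cite{Rev03} that the random walk on $\Z\wr\Z$ travels a
distance of order $t^{3/4}$ in time $t$. Later proofs also rest on
random walks. In~\cite{NP08}, amenability reduces the problem to
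equivariant maps, where a short doubling argument replaces Markov
type, but the speed estimate is still needed. In~\cite{NP11}, stable
walks give the sharp bound for $L_p$ targets. Brieussel and
Zheng~\cite[Section~7]{BZ21} treat general lamp groups by means of a
Poincar\'e inequality for stable walks on the lamplighter graph over
a segment.

The proof in this note uses only the classical {\bf short diagonals
inequality}: any four points of a Hilbert space satisfy
\begin{equation}\label{eq:quad}
\|y_1-y_3\|^2+\|y_2-y_4\|^2\le
\|y_1-y_2\|^2+\|y_2-y_3\|^2+\|y_3-y_4\|^2+\|y_4-y_1\|^2.
\end{equation}
Indeed, the right side exceeds the left by $\|y_1-y_2+y_3-y_4\|^2$.
Enflo~\cite{Enf69} iterated~\eqref{eq:quad} to bound the diagonals of
a cube by its edges. The bound $\frac34$ of~\cite{AGS06} comes from
applying his inequality to a cube of lamp configurations, with the
lamplighter at a fixed position. No argument that keeps the
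lamplighter fixed can do better, because the subset $\{k=0\}$ has
compression exponent exactly $\frac34$~\cite{NP11}.

Our observation is that the lamplighter can be moved \emph{during}
Enflo's induction, so that it always stands at the lamp being added
to the cube. It then crosses the segment once, instead of making a
separate trip for each lamp. The finite subsets of $\Z\wr\Z$ that
arise, with two-valued lamps over a segment, are of the kind used
in~\cite{BZ21}. The outcome is the following estimate.

\begin{prop}\label{prop:main}
If $f:\Z\wr\Z\to L_2$ is $1$-Lipschitz, then for all positive
integers $m$ and $h$,
$$
\rho_f(mh)\le 2m+h\sqrt m .
$$
\end{prop}

The choice $m=n^2$, $h=n$ gives $\rho_f(n^3)\le3n^2$. As $\rho_f$ is
non-decreasing, it follows that $\rho_f(t)\le12\,t^{2/3}$ for all
$t\ge1$, and so $\alp(\Z\wr\Z)\le\frac23$. The opposite inequality is
witnessed by the embeddings of Naor and Peres, which we verify in
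full in Remark~\ref{rem:embed}. We thus have a self-contained proof
of the theorem of~\cite{ANP09}.

\begin{thm}\label{thm:main}
$\alp(\Z\wr\Z)=\frac23$.
\end{thm}

In~\cite{ANP09} the upper bound is deduced from a criterion that
applies to all amenable groups. To state it, recall that a metric
space $(X,d_X)$ has {\bf Markov type} $p\in[1,\infty)$ if there is a
constant $M$ such that
\begin{equation}\label{eq:markov}
\E\big[d_X(g(Z_t),g(Z_0))^p\big]\le
M^p\,t\,\E\big[d_X(g(Z_1),g(Z_0))^p\big]
\end{equation}
whenever $t\in\N$, $(Z_j)_{j\ge0}$ is a stationary reversible Markov
chain on a finite set, and $g$ maps that set to $X$. The best
constant is denoted $M_p(X)$. Ball~\cite{Bal92} showed that
$M_2(L_2)=1$.

\begin{prop}[Austin, Naor and Peres]\label{prop:amenable}
Let $G$ be amenable, and let $(W_t)_{t\ge0}$ be the simple random
walk on its Cayley graph with $W_0=e$. Suppose that $c,\delta,\beta>0$
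satisfy $\Pr\big(d(W_t,e)\ge ct^\beta\big)\ge\delta$ for every
$t\in\N$. Let $X$ have Markov type $p$, let $\rho:\R_+\to\R_+$ be
non-decreasing, and let $f:G\to X$ be a $1$-Lipschitz map with
$d_X(f(x),f(y))\ge\rho(d(x,y))$ for all $x,y\in G$. Then
$$
\rho(ct^\beta)\le M_p(X)\,(t/\delta)^{1/p}\qquad(t\in\N).
$$
Consequently $\alp(G)\le\frac1{2\beta}$.
\end{prop}

Our proof of Theorem~\ref{thm:main} does not use this criterion. So
that the general statement is also covered, we prove it in
Section~\ref{sec:amenable}. There the method remains that
of~\cite{ANP09}, with one small saving: a union bound removes the
need to enlarge the F\o lner set and to condition on the starting
point.

\section{Proof of Proposition~\ref{prop:main}}

Write $[i]=\{1,\dots,i\}$, with $[0]=\emptyset$. Let $u$ be uniformly
distributed over the $2^m$ configurations that take values in
$\{0,h\}$ on $[m]$ and vanish elsewhere. For $A\subseteq[m]$, let
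$u^A$ be the result of switching the lamps in $A$, that is, of
replacing $u(j)$ by $h-u(j)$ for $j\in A$. Note that $u^A$ has the
same distribution as $u$. For $0\le i\le m$ put
$$
D_i:=\Big(\E\big\|f(u,i)-f(u^{[i]},i)\big\|^2\Big)^{1/2}.
$$
By~\eqref{eq:l1}, the points $(u,m)$ and $(u^{[m]},m)$ are at
distance at least $mh$, so $\rho_f(mh)\le D_m$. It therefore suffices
to prove that $D_i\le2i+h\sqrt i$ for all $i$. This is true for
$i=0$, since $D_0=0$.

Let $1\le i\le m$, and consider the quadrilateral
$$
y_1=f(u,i),\qquad y_2=f(u^{[i-1]},i),\qquad
y_3=f(u^{[i]},i),\qquad y_4=f(u^{\{i\}},i).
$$
\begin{itemize}
\item Each of the diagonals $y_1y_3$ and $y_2y_4$ corresponds to
switching the lamps in $[i]$ in a uniformly random configuration. So
its length has root mean square $D_i$.
\item Each of the sides $y_2y_3$ and $y_4y_1$ corresponds to
switching lamp $i$, which is where the lamplighter stands. So its
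length is at most $h$.
\item Each of the sides $y_1y_2$ and $y_3y_4$ corresponds to
switching the lamps in $[i-1]$ in a uniformly random configuration.
Moving the lamplighter from $i$ to $i-1$ displaces each endpoint by
at most $1$. So, by Minkowski's inequality, its length has root mean
square at most $D_{i-1}+2$.
\end{itemize}
Taking expectations in~\eqref{eq:quad} and dividing by $2$, we get
\begin{equation}\label{eq:rec}
D_i^2\le(D_{i-1}+2)^2+h^2 .
\end{equation}
The inductive hypothesis now gives
$$
D_i^2\le\big(2i+h\sqrt{i-1}\big)^2+h^2
=4i^2+4ih\sqrt{i-1}+h^2i\le\big(2i+h\sqrt i\big)^2,
$$
as required. \qed

\begin{remark}\label{rem:ext}
The same induction recovers two further bounds that were originally
obtained from random walks. Neither is needed for
Theorem~\ref{thm:main}.

(a) \emph{Iterated wreath products.} Say that $G$ has property
$P(r,L)$ if there are a finite nonempty set $\Omega\subseteq G$ and
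an involution $\sigma$ of $\Omega$ such that
$d(\omega,\sigma\omega)\ge r$ for all $\omega\in\Omega$, while
$\E\|f(\omega)-f(\sigma\omega)\|^2\le L^2$ for every $1$-Lipschitz
$f:G\to L_2$, with $\omega$ uniform in $\Omega$. This implies
$\rho_f(r)\le L$ for every such $f$.

Run the proof above in $G\wr\Z$, with its standard generators, taking
the lamps on $[m]$ to be independent and uniform in $\Omega$ and
switching them by $\sigma$. When the lamplighter is at $i$ and the
other lamps are frozen, $f$ is a $1$-Lipschitz function of
$u(i)\in G$. So the second item holds in root mean square with $L$ in
place of $h$, and the other two are unchanged. Hence $P(r,L)$ for $G$
implies $P(mr,2m+L\sqrt m)$ for $G\wr\Z$.

Now let $\Z_{(1)}=\Z$ and $\Z_{(k+1)}=\Z_{(k)}\wr\Z$. Start from
$P(n,n)$ for $\Z$ and take $m=L^2$ at each stage, so that $(r,L)$
becomes $(rL^2,3L^2)$. Then $\Z_{(k)}$ has $P(r,L)$ with $r$ of order
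$n^{2^k-1}$ and $L$ of order $n^{2^{k-1}}$. This gives the bound
$\alp(\Z_{(k)})\le1/(2-2^{1-k})$ of~\cite{ANP09}, which is sharp
by~\cite{NP08}.

(b) \emph{Maps into $L_p$ for $1\le p\le2$.} The metric
$\|x-y\|_p^{p/2}$ on $L_p$ embeds isometrically into Hilbert
space~\cite{WW75}, so~\eqref{eq:quad} holds in $L_p$ with $p$-th
powers in place of squares. If $D_i$ is defined with $p$-th moments,
\eqref{eq:rec} becomes $D_i^p\le(D_{i-1}+2)^p+h^p$. By induction and
the triangle inequality in $\ell_p^2$, we get
$\rho_f(mh)\le2m+hm^{1/p}$. Taking $h=\lceil m^{1-1/p}\rceil$ shows
that the $L_p$ compression exponent of $\Z\wr\Z$ is at most
$p/(2p-1)$, the sharp bound of~\cite{NP11}. \fin
\end{remark}

\begin{remark}\label{rem:embed}
We complete the proof of Theorem~\ref{thm:main} by showing that
$\alp(\Z\wr\Z)\ge\frac23$. The maps below are those of Naor and
Peres~\cite{NP08}, in the form given in~\cite[Remark~2.2]{ANP09}; we
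have only condensed the notation and the verification.

Fix $\gamma\in(0,\frac12)$. A \emph{half-line} is a set
$\Z\cap[n,\infty)$ or $\Z\cap(-\infty,n]$ with $n\in\Z$. Let
$\mathcal W$ be the countable set of finitely supported functions
$w:I\to\Z$, where $I$ ranges over the half-lines and functions with
different domains count as different. Let $e_w\in\R^{\mathcal W}$ be
the coordinate vectors, and define
$$
\Phi(u,k):=\sum_{I}\dist(k,I)^\gamma\,e_{u|_I}\ \in\R^{\mathcal W}.
$$
Changing $u(k)$ leaves $\Phi$ unchanged, since the half-lines
containing $k$ have coefficient $0$. Changing $k$ by $1$ changes
$\Phi$ by a vector whose squared $\ell_2$ norm is
$2\sum_{j\ge1}(j^\gamma-(j-1)^\gamma)^2$, and this sum is finite
because $\gamma<\frac12$. As the Cayley graph is connected,
$$
F(u,k):=k\oplus u\oplus\big(\Phi(u,k)-\Phi(0,0)\big)
$$
is a Lipschitz map into the Hilbert space
$\R\oplus\ell_2(\Z)\oplus\ell_2(\mathcal W)$.

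Take distinct points $x=(u,k)$ and $y=(v,l)$, and put
$R=\|F(x)-F(y)\|$. The first two summands of $F$ show that $R\ge1$,
$|k-l|\le R$ and $\|u-v\|_2\le R$. Let $m\ge0$ be the least integer
such that $u=v$ outside $[k-m,k+m]$. The lamplighter can tour this
interval, correcting the lamps, return to $k$, and then go to $l$.
With the Cauchy--Schwarz inequality this gives
\begin{equation}\label{eq:tour}
d(x,y)\le4m+|k-l|+\|u-v\|_1\le4m+R+R\sqrt{2m+1}.
\end{equation}
If $m\ge1$, then $u$ and $v$ differ at one of the sites $k\pm m$. For
each $j\in[m]$, some half-line $I$ with $\dist(k,I)=j$ contains that
site. The coefficient of $e_{u|_I}$ is then $j^\gamma$ in $\Phi(x)$
and $0$ in $\Phi(y)$. Therefore
$$
R^2\ge\sum_{j=1}^mj^{2\gamma}\ge\tfrac12m^{1+2\gamma},
$$
which also holds when $m=0$. With
$\theta=1/(1+2\gamma)\in(\frac12,1)$ we obtain $m\le2R^{2\theta}$,
and~\eqref{eq:tour} yields
$$
d(x,y)\le8R^{2\theta}+R+\sqrt5\,R^{1+\theta}\le12R^{1+\theta}.
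$$
Rescaling $F$ to be $1$-Lipschitz shows that
$\alp(\Z\wr\Z)\ge1/(1+\theta)$, and this tends to $\frac23$ as
$\gamma\uparrow\frac12$. \fin
\end{remark}

\section{Proof of Proposition~\ref{prop:amenable}}\label{sec:amenable}

Fix $t\in\N$ and $\e>0$. By amenability there is a finite nonempty
set $A\subseteq G$ with $|As\setminus A|\le\e|A|$ for all $s\in S$.
Realize the walk as $W_j=s_1\cdots s_j$, where the $s_j$ are
independent and uniform in $S$, and let $Z_0$ be uniform in $A$ and
independent of them. Put $Z_j=Z_{j-1}s_j$ if this point lies in $A$.
Otherwise put $Z_j=Z_{j-1}$ and call step $j$ rejected.

Since $S=S^{-1}$, the transition matrix of $(Z_j)$ is symmetric, so
the chain is stationary and reversible. In particular, each step is
rejected with probability at most $\e$. If none of the first $t$
steps is rejected, then $Z_t=Z_0W_t$. Hence
$d(Z_t,Z_0)\ge ct^\beta$ with probability at least $\delta-t\e$.
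Using~\eqref{eq:markov} and $d_X(f(Z_1),f(Z_0))\le1$, we get
$$
(\delta-t\e)\,\rho(ct^\beta)^p\le
\E\big[d_X(f(Z_t),f(Z_0))^p\big]\le M_p(X)^p\,t.
$$
Letting $\e\to0$ proves the first assertion. For the second, take
$X=L_2$, $p=2$ and $\rho(r)=c'r^\alpha$ with $c',\alpha>0$, and let
$t\to\infty$ to find that $\alpha\beta\le\frac12$. \qed

\end{document}
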